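\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand\BBK{{\mathbb K}}
\newcommand\CM{{\mathcal M}}
\newcommand\GF{\operatorname{GF}}
\newcommand\PG{\operatorname{PG}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\eps{\varepsilon}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remarks}[equation]{Remarks}
\newtheorem{example}[equation]{Example}

\subjclass[2020]{05B35, 51E20, 52C35, 11P70}
\keywords{Matroid, growth rate, linear set, restriction, Vosper's theorem}

\begin{document}

\title[Excluding a line in positive characteristic]
{Excluding a line from matroids\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

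\begin{abstract}
In 2017 Geelen and Nelson proved that the growth rate of an exponentially dense
minor-closed class of matroids is eventually of the form
$\frac{q^{n+k}-1}{q-1}-qd$.

We consider the matroids that are representable over a given field of
characteristic $p\le\ell$ and have no $(\ell+2)$-point line as a minor. We determine
$k$ for every such field and every $\ell$, and we determine $d$ outside one explicit range of
$\ell$ between consecutive powers of $q$. In particular, if $\ell$ is a power of $q$,
then the growth rate is eventually $1+\ell\,\frac{q^{n-1}-1}{q-1}$.
\end{abstract}

\maketitle

\section{Introduction}

How many points can a matroid of rank $n$ over a field $\BBK$ have if none of its
minors is a long line? We address this question for large $n$ and for fields
of positive characteristic. For finite $\BBK$ it is the case of a line in a problem of
Geelen, Gerards, and Whittle, who ask for the eventual growth rate of the
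$\BBK$-representable matroids without a given minor, \cite[\S 8]{GGW15}.

\subsection{Growth rates}
Let $\CM$ be a minor-closed class of matroids. Its \emph{growth rate} $h_\CM(n)$ is
the largest number of elements of a simple matroid in $\CM$ of rank at most $n$.
The class is \emph{base-$q$ exponentially dense} if it contains all
$\GF(q)$-representable matroids and $h_\CM(n)=O(q^n)$. By the Growth Rate Theorem
\cite{GKW09}, a class which excludes some line $U_{2,\ell+2}$ either satisfies
$h_\CM(n)=O(n^2)$ or is base-$q$ exponentially dense for some prime power $q$.
Once $q$ is fixed, we write
\[
[m]:=1+q+\dots+q^{m-1},\qquad [0]:=0 .
\]
The shape of the growth rate in the exponential case is known.

\begin{theorem}[{\cite[Thm.~1.2]{GN17}}]
\label{thm:gn}
Let $\CM$ be a base-$q$ exponentially dense minor-closed class. There are integers
$k,d\ge0$ such that $h_\CM(n)=[n+k]-qd$ for all large $n$. For large $n$, each simple matroid
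in $\CM$ of rank $n$ with $h_\CM(n)$ elements is the simplification of a
$k$-element projection of $\PG(n+k-1,q)$.
\end{theorem}

\subsection{Excluding a line}
Kung \cite{Ku93} showed that a simple matroid of rank $n$ with no
$U_{2,\ell+2}$-minor has at most $(\ell^n-1)/(\ell-1)$ elements. For large $n$, Geelen and
Nelson \cite{GN10} replaced $\ell$ in this bound by the largest prime power not
exceeding it. Over a prescribed field the answer can be much smaller. Over the complex numbers it is
$(\ell-1)\binom n2+n$ for large $n$, by work of Geelen, Nelson, and Walsh
\cite{GNW24}.

\begin{defn}
\label{def:class}
Let $\BBK$ be a field of characteristic $p>0$ and let $\ell$ be an integer with
$p\le\ell<|\BBK|$. Let $\CM(\BBK,\ell)$ be the class of $\BBK$-representable matroids
with no $U_{2,\ell+2}$-minor, and let $h$ be its growth rate. Let $q$ be the largest
order of a subfield of $\BBK$ that is at most $\ell$, and define $a\ge1$ by
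\[
q^a\le\ell<q^{a+1}.
\]
\end{defn}

If $|\BBK|\le\ell$, then excluding the line is no restriction. If $\ell<p$, then the
growth is at most quadratic. In the remaining range, that of Definition \ref{def:class},
the case $\ell<q^2$ is settled in \cite{GN13}, where $h(n)=[n]$ is proved for large
$n$. That paper, which extends \cite{Ne13}, also restricts the possible pairs $(k,d)$
when $\ell<q^2+q$. We know of no earlier determination of $k$ for general $\ell$.
Our main result is the following.

\begin{theorem}
\label{thm:main}
Let $\BBK,\ell,q,a$ be as in Definition \ref{def:class}. Let $j\in\{0,\dots,a-1\}$ be
minimal with $q^{j+1}+\dots+q^a\le\ell$. There is an integer $d$ with $0\le d\le[j]$
such that
\[
h(n)=[n+a-1]-qd\qquad\text{for all large }n.
\]
Moreover,
\begin{itemize}
\item[(i)] if $\ell\ge q+q^2+\dots+q^a$, then $d=0$;
\item[(ii)] if $\ell<q^a+q$, then $d=[a-1]$, that is, $h(n)=1+q^a[n-1]$ for all large $n$.
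\end{itemize}
\end{theorem}

In case (ii) we also describe the extremal matroids, under a further
condition on $\BBK$. For integers $\mu_1\ge\dots\ge\mu_n\ge0$ let $M_\mu$ be the
simplification of the matroid of all vectors
\[
(f_1,\dots,f_n)\in\GF(q)(t)^n\quad\text{with}\quad f_i\in\GF(q)[t],\ \deg f_i\le\mu_i .
\]
These point sets were studied by Jena and Van de Voorde \cite{JV21}.

\begin{theorem}
\label{thm:class}
Suppose that $\ell<q^a+q$ and that $\BBK$ has no subfield of order $q^{a+1}$. For
large $n$, the simple matroids of rank $n$ in $\CM(\BBK,\ell)$ with $h(n)$ elements
are precisely the $M_\mu$ with $\mu_1+\dots+\mu_n=a-1$.
\end{theorem}

\begin{remarks}
(a) Theorem \ref{thm:main} gives $h$ up to an additive constant in all cases. We do
not determine this constant when $q^a+q\le\ell<q+\dots+q^a$. This range is empty for
$a\le2$. In general it contains less than a proportion $1/(q-1)^2$ of the integers in
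$[q^a,q^{a+1})$.

(b) Dually, $h(n)$ is the largest number of hyperplanes in a central arrangement of
rank $n$ over $\BBK$ whose restrictions of rank two all have at most $\ell+1$
hyperplanes.

(c) The extremal matroids turn out to be linear sets in the sense of finite geometry.
Linear sets form a class closed under restriction and contraction, and we argue by
induction inside this class. The main step is to show that, in case (ii), all
determinants lie in one $a$-dimensional space over $\GF(q)$, see Proposition
\ref{prop:minimum} and Lemma \ref{lem:content}. A linear analogue of Vosper's theorem
then controls every line. A connection between linear sets of minimum size and that
theorem was found earlier by Napolitano, Polverino, Santonastaso, and Zullo
\cite{NPSZ23}.
\end{remarks}

Our matroid terminology follows \cite{Ox11}. Facts about finite fields can be found in \cite{LN97}.

\section{Matroids and linear sets}

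We keep the notation of Definition \ref{def:class} and put $F:=\GF(q)$. Dimensions
are taken over $F$ unless stated otherwise. For subspaces $A,B$ of an extension field
of $F$, we write $AB$ for the $F$-span of all products.

\subsection{Linear sets}
Let $K$ be an extension field of $F$. By a \emph{linear set} over $K$ we mean a
finite-dimensional $F$-subspace $W$ of a $K$-vector space. Its \emph{rank} $r(W)$ is
the $K$-dimension of its span $KW$, and its \emph{corank} is $c(W):=\dim W-r(W)\ge0$.

A \emph{flat} of $W$ is a $K$-subspace $X$ which is spanned by $W_X:=W\cap X$. We write $W^X$
for the image of $W$ in $KW/X$. Then
\begin{equation}
\label{eq:corank}
c(W)=c(W_X)+c(W^X).
\end{equation}
A \emph{point} is a flat $P$ of rank one. Its \emph{weight} $w(P)$ is $\dim W_P$, and a
nonzero vector $u\in W$ is given the weight of $Ku$. The points form a simple matroid
$M(W)$, and $\eps(W)$ denotes their number. The matroid $M(W_X)$ is a restriction of $M(W)$, and
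$M(W^X)$ is the simplification of a contraction.

Put $\delta(W):=\sum_P[w(P)-1]$. From $\sum_P[w(P)]=[\dim W]$ and $[w]=1+q[w-1]$ we get
\begin{equation}
\label{eq:count}
\eps(W)=[\dim W]-q\,\delta(W).
\end{equation}

The \emph{content} $V(W)\subseteq K$ is the $F$-span of the determinants
$\det(u_1,\dots,u_n)$ with $u_i\in W$ and $n=r(W)$. It is well defined up to a factor in
$K^\times$. With compatible choices of the determinants,
\begin{equation}
\label{eq:content}
V(W_X)\,V(W^X)\subseteq V(W).
\end{equation}

We call $W$ \emph{admissible} if $M(W)$ has no $U_{2,\ell+2}$-minor. Equivalently,
$\eps(W^X)\le\ell+1$ whenever $r(W^X)=2$. Admissibility passes to subspaces of $W$ and to all $W^X$.

\begin{example}
\label{ex:lower}
By the choice of $q$, every element of $\BBK\setminus F$ is transcendental or has
degree greater than $a$ over $F$. So, with $j$ as in Theorem \ref{thm:main}, there are subspaces
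$S,T\subseteq\BBK$ of dimensions $j+1$ and $a+1-j$. For $n\ge3$ let
\[
W:=S\oplus\{(t,t^q)\mid t\in T\}\oplus F^{n-3}\subseteq\BBK^n .
\]
Then $r(W)=n$ and $c(W)=a-1$. The first coordinate axis $P$ has weight $j+1$ and all
other points have weight one. Thus $\eps(W)=[n+a-1]-q[j]$.

To see that $W$ is admissible, let $r(W^X)=2$. If $\dim W^X\le a$, then
$\eps(W^X)\le[a]\le\ell$. Otherwise $\dim W^X=a+1$ and $c(W_X)=0$, by
\eqref{eq:corank}. Then $j=0$ or $P\not\subseteq X$, and in either case
$\delta(W^X)\ge[j]$. Hence $\eps(W^X)\le[a+1]-q[j]\le\ell+1$.
\end{example}

\subsection{Reduction to linear sets}
We need the following form of the fundamental theorem of projective geometry.

\begin{theorem}[{\cite{Fa02}}]
\label{thm:faure}
Let $\varphi$ map the points of a projective space over a field $F'$ to the points of
a projective space over a field $K$. Suppose that
$\varphi(P)\subseteq\varphi(P')+\varphi(P'')$ whenever $P\subseteq P'+P''$, and that
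the image of $\varphi$ does not lie in a line. Then $\varphi$ is induced by a map
that is semilinear with respect to an embedding of $F'$ in $K$.
\end{theorem}

The class $\CM(\BBK,\ell)$ contains all $F$-representable matroids. So it is base-$q'$
exponentially dense for some $q'\ge q$. It contains $\PG(2,q')$, whence $q'\le\ell$ and
$\GF(q')$ embeds in $\BBK$. Therefore $q'=q$. From now on, $k$ and $d$ are the integers
which Theorem \ref{thm:gn} assigns to $\CM(\BBK,\ell)$.

\begin{proposition}
\label{prop:reduction}
Let $n$ be large and let $M\in\CM(\BBK,\ell)$ be simple of rank $n$ with $h(n)$
elements. Then $M\cong M(W)$ for a linear set $W$ of corank $k$ over a finite field $K$.
We may choose $K$ so that, for $2\le e\le a+1$, it has a subfield of order $q^e$ only if $\BBK$ does.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:gn}, $M$ is the simplification of a projection $M'$ of
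$G=\PG(n+k-1,q)$. Thus $M'$ has the same ground set as $G$, and the closure of a set in $G$ lies in its
closure in $M'$. If $M'$ had a loop, then each line of $G$ through it would have rank at most one in
$M'$, so that $h(n)\le[n+k-1]$. This is false for large $n$. A representation of $M$ therefore
yields a map as in Theorem \ref{thm:faure}. The inducing semilinear map is
injective. Its image is a linear set $W\subseteq\BBK^n$ of dimension $n+k$ with
$M(W)\cong M$.

Let $K_0$ be the field generated over $F$ by the coordinates of the vectors in $W$, and
let $F_0$ be the algebraic closure of $F$ in $K_0$, a finite field. Let $R$ be the
$F_0$-algebra generated by these coordinates and the inverses of all nonzero minors of
the matrix whose columns are the vectors of $W$. It is finitely generated and
geometrically integral over $F_0$. By the Lang--Weil estimate \cite{LW54}, for every large
prime $r$ there is an $F_0$-homomorphism from $R$ to the extension $K$ of $F_0$ of degree $r$.
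It maps $W$ injectively to $K^n$ and preserves the matroid. Choose $r>a+1$.
\end{proof}

In the next two sections $K$ is a finite extension of $F$ such that
\begin{equation}
\label{eq:standing}
[K:F]\text{ has no divisor }e\text{ with }2\le e\le a .
\end{equation}
The field in Proposition \ref{prop:reduction} has this property.

\section{Linear sets on a line}

\subsection{A family of determinants}
\label{ssect:det}
Let $W$ have rank two and dimension $m$. Choose coordinates $x,y$ on
$KW\otimes_K\overline K$ such that $x$ vanishes on no point of $W$. Each point $P$ has
a slope $s_P\in\overline K$, and $W_P$ is the kernel of $y-s_Px$ on $W$.

Let $W^\vee:=\Hom_F(W,\overline K)$, an $m$-dimensional space over $\overline K$. For
$z\in W^\vee$ and $i\ge0$ define $z_i\in W^\vee$ by $z_i(u):=z(u)^{q^i}$. If $z(W)$ has
dimension $e$, then by Moore's determinant
\begin{equation}
\label{eq:moore}
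z_i,\dots,z_{i+e-1}\text{ is a basis of the annihilator of }\ker z\text{ in }W^\vee .
\end{equation}
We regard $\bigwedge^2W^\vee$ as the space of alternating $F$-bilinear forms on $W$ with values in
$\overline K$. The form $\omega_i:=x_i\wedge y_i$ is a nonzero multiple of $\det^{q^i}$, so it
vanishes on $W_P\times W_P$ for each point $P$.

Identify $\bigwedge^mW^\vee$ with $\overline K$. For $\eta\in\bigwedge^2W^\vee$ and
$i\ge0$ define
\[
\Phi_i(\eta;t):=\eta\wedge\bigwedge_{\nu=0}^{m-3}
\bigl(y_{i+1+\nu}-t^{q^\nu}x_{i+1+\nu}\bigr)\in\overline K[t].
\]
This polynomial has degree at most $[m-2]$. For a point $P$ put $z:=y-s_Px$ and
$t_{P,i}:=s_P^{q^{i+1}}$. For fixed $i$ the $t_{P,i}$ are distinct, and
\begin{equation}
\label{eq:expand}
\Phi_i(\eta;t_{P,i}+t)=\eta\wedge\bigwedge_{\nu=0}^{m-3}
\bigl(z_{i+1+\nu}-t^{q^\nu}x_{i+1+\nu}\bigr).
\end{equation}

\begin{lemma}
\label{lem:phi}
Let $P$ be a point of weight $w$, and let $z=y-s_Px$.
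\begin{itemize}
\item[(i)] If $\eta$ vanishes on $W_P\times W_P$, then $\Phi_i(\eta;t)$ vanishes at
$t_{P,i}$ to order at least $[w-1]$.
\item[(ii)] If $W_P=Fu$, then $\Phi_i(\eta;t_{P,i})=0$ if and only if $\eta(u,\cdot)$
lies in the span of $z_{i+1},\dots,z_{i+m-2}$. In particular,
$\Phi_i(\omega_i;t_{P,i})\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The annihilator $I$ of $W_P$ has dimension $m-w$ over $\overline K$. It contains all
$z_\nu$, and $\eta\in I\wedge W^\vee$. So a nonzero term in the expansion of
\eqref{eq:expand} involves at most $m-w-1$ of the $z$'s, and thus at least $w-1$ of the
$x$'s. Its degree in $t$ is at least $[w-1]$.

(ii) Contraction with $u$ is injective on $\bigwedge^mW^\vee$. It sends
$\Phi_i(\eta;t_{P,i})$ to $\eta(u,\cdot)\wedge z_{i+1}\wedge\dots\wedge z_{i+m-2}$. Now use
\eqref{eq:moore} and the identity $\omega_i(u,\cdot)=x_i(u)z_i$.
\end{proof}

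If $\Phi_0(\omega_0;t)\ne0$, then counting roots gives $\delta(W)\le[m-2]$. By
\eqref{eq:count} this means $\eps(W)\ge q^{m-1}+1$. With Lemma \ref{lem:phi}(ii) we
recover a theorem of De Beule and Van de Voorde.

\begin{lemma}[{\cite{DV19}}]
\label{lem:dv}
A linear set of rank two and dimension $m$ with a point of weight one has at least
$q^{m-1}+1$ points.
\end{lemma}

\subsection{Points of weight one}
For $q\ge[K:F]$, the next statement also follows from the work of Csajb\'ok, Marino,
and Pepe \cite{CMP23}. We need it for all $q$.

\begin{proposition}
\label{prop:weightone}
An admissible linear set of rank at least two has a point of weight one.
\end{proposition}

\begin{proof}
Otherwise, passing to a flat, we find an admissible linear set of rank two without
points of weight one. Let $W$ be one of least dimension $m$; then $m\ge4$. A hyperplane
$W'$ of $W$ has the same points as $W$. By minimality, one of them, say $P$, has weight
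one in $W'$. So $P$ has weight two in $W$. Lemma \ref{lem:dv} applied to $W'$ gives
$q^{m-2}\le\ell$, that is, $m-2\le a$.

On the other hand $\eps(W)\le[m]/(q+1)\le q^{m-1}$. So $\Phi_0(\omega_0;t)=0$, by the
observation preceding Lemma \ref{lem:dv}. Write $\omega_0=x_0\wedge z_0$ with
$z=y-s_Px$. The coefficient of $t^{q^{m-3}}$ in \eqref{eq:expand} is
\[
\pm\,x_0\wedge x_{m-2}\wedge z_0\wedge z_1\wedge\dots\wedge z_{m-3}.
\]
It is zero, so by \eqref{eq:moore} the form $x_0\wedge x_{m-2}$ vanishes on
$W_P\times W_P$. Write $W_P=Fu\oplus F\lambda u$ with $\lambda\in K\setminus F$. Then
$\lambda^{q^{m-2}}=\lambda$. As $m-2\le a$, this contradicts \eqref{eq:standing}.
\end{proof}

\begin{lemma}
\label{lem:contract}
Let $W$ be admissible, let $X$ be a flat, and let $\dim_KX<n\le r(W)$. There is a flat
$Y$ with $X\cap Y=0$ such that $W^Y$ has rank $n$ and corank $c(W)$, and
$W_{X+Y}=W_X\oplus W_Y$. In particular, if $W\ne0$ then $\dim V(W)\ge c(W)+1$.
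\end{lemma}

\begin{proof}
If $r(W)>n$, then $W^X$ has rank at least two. Choose $u\in W$ whose image in $W^X$ has
weight one. Then $u$ has weight one in $W$ and $W_{X+Ku}=W_X\oplus Fu$. Replace $W$ by
$W^{Ku}$ and $X$ by its image, and repeat. For the last assertion take $X=0$ and $n=1$, and
use \eqref{eq:content}.
\end{proof}

\subsection{Linear sets of minimum size}
We now examine equality in Lemma \ref{lem:dv}.

\begin{proposition}
\label{prop:minimum}
Let $W$ have rank two, dimension $m$, and exactly $q^{m-1}+1$ points. Then the vectors
of weight one span a subspace of codimension at most one in $W$, and $\dim V(W)=m-1$.
\end{proposition}

\begin{proof}
By \eqref{eq:count} we have $\delta(W)=[m-2]$. So at most $[m-2]$ points have weight
greater than one, and at least $q^{m-1}+1-[m-2]>[m-2]$ points have weight one. The first
assertion follows.

Let $\eta$ be a $\overline K$-linear combination of the $\omega_\nu$. Lemma \ref{lem:phi}(i) accounts
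for $[m-2]$ roots of $\Phi_i(\eta;t)$. Hence
\[
\Phi_i(\eta;t)=\gamma_i(\eta)\prod_P(t-t_{P,i})^{[w(P)-1]}
\]
with $\gamma_i(\eta)\in\overline K$ linear in $\eta$. We have $\gamma_i(\omega_i)\ne0$
by Lemma \ref{lem:phi}(ii). Also $\gamma_i(\omega_\nu)=0$ for $i<\nu\le i+m-2$, because then one
factor in the definition of $\Phi_i$ is a combination of $x_\nu$ and $y_\nu$. So the matrix
$(\gamma_i(\omega_\nu))_{0\le i,\nu\le m-2}$ is triangular and invertible. Choose
$\psi_\nu\in\overline K$ such that
\[
\eta:=\omega_{m-1}-\sum_{\nu=0}^{m-2}\psi_\nu\omega_\nu
\]
satisfies $\gamma_i(\eta)=0$ for $0\le i\le m-2$.

Let $u$ have weight one, and let $z=y-s_{Ku}x$. By \eqref{eq:moore} we can write
$\eta(u,\cdot)=\sum_{\nu=0}^{m-2}\beta_\nu z_\nu$. If $i$ were minimal with
$\beta_i\ne0$, then $\eta(u,\cdot)$ would lie outside the span of
$z_{i+1},\dots,z_{i+m-2}$. This contradicts Lemma \ref{lem:phi}(ii), since $\gamma_i(\eta)=0$. So
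$\eta(u,\cdot)=0$.

Thus the radical of the alternating form $\eta$ has codimension at most one, and $\eta=0$.
All values of $\omega_0$ are therefore roots of
$T^{q^{m-1}}-\sum_\nu\psi_\nu T^{q^\nu}$, whence $\dim V(W)\le m-1$. Finally,
$\det(u,W)$ has dimension $m-1$ for $u$ of weight one.
\end{proof}

\section{Small products of subspaces}

\subsection{Geometric progressions}
For $\lambda\in K$ let $F[\lambda]_{\le i}$ be the span of $1,\lambda,\dots,\lambda^i$.
Let $Y$ be a finite-dimensional $F$-subspace of a $K$-vector space, and put
$Y_i:=F[\lambda]_{\le i}Y$. Multiplication by $\lambda$ maps $Y_i/Y_{i-1}$ onto
$Y_{i+1}/Y_i$. So the \emph{increments} $e_i:=\dim Y_i/Y_{i-1}$ satisfy
$e_1\ge e_2\ge\cdots$. Note also that a nonzero $\lambda$-stable subspace is a vector space over
$F(\lambda)$. The following is a case of Kronecker's normal form for pencils.

\begin{lemma}
\label{lem:kronecker}
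Suppose that $Y$ has no nonzero $\lambda$-stable subspace, and let
$e=\dim(Y+\lambda Y)-\dim Y$. Then $Y$ has a basis of the form
$\{\lambda^\nu v_i\mid 1\le i\le e,\ 0\le\nu\le\mu_i\}$.
\end{lemma}

\begin{proof}
If $Y\ne0$, then $Y':=Y\cap\lambda^{-1}Y$ has codimension $e\ge1$ in $Y$. By induction
$Y'$ has such a basis, with $e'$ chains. Lengthening each chain by one gives a basis of
$Y'+\lambda Y'\subseteq Y$. Complete it by $e-e'$ further vectors.
\end{proof}

\subsection{Critical pairs}
We use two known results. The first is the linear analogue of Kneser's theorem.

\begin{theorem}[{\cite{HLX02}}]
\label{thm:kneser}
Let $A,B$ be nonzero subspaces of $K$, and let $H$ be the subfield of all $x\in K$ with
$xAB\subseteq AB$. Then $\dim AB\ge\dim A+\dim B-\dim H$.
\end{theorem}

A subspace $X\subseteq K$ is a \emph{Sidon space} if $\dim(X\cap xX)\le1$ for all
$x\in K\setminus F$.

\begin{theorem}[{\cite{BSZ17}, see also \cite{RRT18}}]
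\label{thm:sidon}
A Sidon space $X\subseteq K$ of dimension at least three satisfies
$\dim X^2\ge2\dim X$.
\end{theorem}

Bachoc, Serra, and Z\'emor \cite{BSZ17} deduced from this an analogue of Vosper's theorem for
extensions of prime degree. We need a version which only excludes small subfields.
The proof follows their use of Hamidoune's isoperimetric method.

\begin{proposition}
\label{prop:vosper}
Let $A,B\subseteq K$ have dimensions at least two, and let
$w:=\dim AB=\dim A+\dim B-1$. Suppose that $[K:F]$ has no divisor $e$ with $2\le e\le w+1$.
Then $AB=c\,F[\lambda]_{\le w-1}$ for some $c\in K^\times$ and some $\lambda\in K$ of
degree at least $w+2$ over $F$.
\end{proposition}

\begin{proof}
Every element of $K\setminus F$ has degree at least $w+2$. We may assume that
$1\in A\cap B$ and $\dim A\le\beta:=\dim B$.

\emph{Step 1. Let $S,T$ contain $1$ and have dimensions at least two, and let
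$\dim ST=\dim S+\dim T-1\le w$. Then $F(S)=F(T)$.}
Put $H=F(T)$, and choose a complete flag of $H$-subspaces of $HS$, each spanned by elements
of $S$. Let $S_1,\dots,S_r\ne0$ be the graded pieces of $S$, regarded as subspaces of $H$. The
graded pieces of $ST$ contain the $S_iT$. These have dimension at most $w$, so their
stabilizer is $F$. Theorem \ref{thm:kneser} gives $\dim ST\ge\dim S+r(\dim T-1)$. Hence
$r=1$ and $S\subseteq H$. The reverse inclusion of fields follows by symmetry.

We may thus assume that $K=F(A)=F(B)$. Put $b:=[K:F]\ge w+2$.

\emph{Step 2. Let $1\in S$, $F(S)=K$, and $\dim S\le w$. Then
\begin{equation}
\label{eq:cd}
\dim YS\ge\dim Y+\dim S-1\qquad\text{whenever }Y\ne0\text{ and }YS\ne K .
\end{equation}}%
Indeed, let $H\ne K$ be the stabilizer of $YS$. If $H=F$, apply Theorem \ref{thm:kneser}.
Otherwise $\dim H>w$ and $\dim HS\ge2\dim H$. The same theorem for $HY$ and $HS$ then
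gives $\dim YS\ge\dim Y+\dim H$.

\emph{Step 3.} Call $X$ a \emph{fragment} if $\dim X\ge2$ and
$\dim XB=\dim X+\beta-1\le b-2$. Thus $A$ is a fragment. Let $X$ be a fragment of least
dimension $t\le\beta$, scaled so that $1\in X$. Then $F(X)=K$ by Step 1.

Let $X^*$ be the orthogonal complement of $XB$ for the trace form. It has dimension
$b-t-\beta+1\ge2$, and $X^*B$ is orthogonal to $X$. By \eqref{eq:cd}, $X^*$ is a
fragment. So $t\le\dim X^*$, that is,
\begin{equation}
\label{eq:room}
2t+\beta-1\le b .
\end{equation}

We claim that $X$ is a Sidon space. Suppose that $Y:=X\cap xX$ has dimension $t'\ge2$ for some
$x\notin F$. Then $t'<t$, as $x$ has degree greater than $t$. Since $YB\subseteq XB\cap xXB$,
\[
\dim(X+xX)B\le2(t+\beta-1)-\dim YB .
\]
By \eqref{eq:cd} and \eqref{eq:room} the right side is less than $b$. So \eqref{eq:cd}
bounds the left side from below by $2t-t'+\beta-1$. Hence $\dim YB\le t'+\beta-1$, and $Y$ is
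a fragment. This contradicts the choice of $X$.

\emph{Step 4.} The function $\partial Y:=\dim YX-\dim Y$ is submodular. Let
$x_1,\dots,x_t$ be a basis of $X$, and put $B_i:=x_1B+\dots+x_iB$. We have
$\partial(x_iB)=t-1$. The spaces $x_1B$ and $x_iB$ meet nontrivially, because they lie in $XB$, which has
dimension $\beta+t-1<2\beta$. So \eqref{eq:cd} with $S=X$ gives
$\partial(B_{i-1}\cap x_iB)\ge t-1$ for $i\ge2$. By induction, $\partial B_i\le t-1$ for all $i$.
For $i=t$ this reads
\[
\dim X^2B\le\beta+2t-2,
\]
which is less than $b$ by \eqref{eq:room}. Now \eqref{eq:cd} yields $\dim X^2\le2t-1$.
By Theorem \ref{thm:sidon}, $t=2$.

\emph{Step 5.} Write $X=F+F\lambda$. By Lemma \ref{lem:kronecker}, $B$ is a multiple of
$F[\lambda]_{\le\beta-1}$. So the first $\beta-1$ increments of $A$ add up to
$w-\dim A=\beta-1$. None of them is zero, as $\lambda$ has degree greater than $w$. Hence they all equal one, and
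the next is at most one. Apply Lemma \ref{lem:kronecker} to $AB$.
\end{proof}

\subsection{Lines of small content}

\begin{lemma}
\label{lem:progression}
Let $W$ have rank two and dimension $w+1$. Suppose that $V(W)=c\,F[\lambda]_{\le w-1}$, where
$\lambda$ has degree $b\ge w+2$ over $F$. Then $\delta(W)\ge[w-1]$. If equality holds, then
$\dim(W_P\cap\lambda^{-1}W_P)=w(P)-1$ for every point $P$.
\end{lemma}

\begin{proof}
Put $H=F(\lambda)$. The coordinates of vectors of $W$ with respect to a $K$-basis contained
in $W$ are quotients of determinants. So we may assume that $W\subseteq H^2$ and $c\in H$.
Choose a nonzero $F$-linear form $\chi$ on $H$ which vanishes on
$c\,F[\lambda]_{\le b-2}$. Then $\chi\circ\det$ is a nondegenerate $F$-bilinear form on
$H^2$.

Let $J:=b-1-w\ge1$. The space $W_J:=F[\lambda]_{\le J}W$ is orthogonal to $W$. Hence
\[
e_1+\dots+e_J=\dim W_J-\dim W\le2b-2(w+1)=2J
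\]
for the increments $e_i$ of $W$. No nonzero $H$-subspace is orthogonal to $W$, since $W$ spans $H^2$.
So Lemma \ref{lem:kronecker} applies to $W_J$. As $W_J$ spans $H^2$, we get $e_{J+1}\ge2$.
The increments are non-increasing, so $e_1=2$.

Thus $W':=W\cap\lambda^{-1}W$ has dimension $w-1$. For each point $P$, the space
$W'\cap W_P=W_P\cap\lambda^{-1}W_P$ is a proper subspace of $W_P$, because $w(P)<b$.
Therefore
\[
[w-1]=\sum_P[\dim(W'\cap W_P)]\le\sum_P[w(P)-1]=\delta(W),
\]
and both assertions follow.
\end{proof}

\begin{proposition}
\label{prop:converse}
Let $W$ have rank two and dimension $w+1$, where $2\le w\le a-1$. If $\dim V(W)=w$, then
$\eps(W)\le q^w+1$.
\end{proposition}

\begin{proof}
By \eqref{eq:count} we must show that $\delta(W)\ge[w-1]$. There is a nonzero linear form
$\chi$ on $V(W)$ for which the alternating form $\chi\circ\det$ on $W$ is degenerate. This is
clear for even $w$. For odd $w$ the Pfaffian is a form of degree $(w+1)/2<w$ in $\chi$, so
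the Chevalley--Warning theorem applies. If $u\ne0$ lies in the radical, then
$\dim\det(u,W)<w$. Hence $P=Ku$ has weight at least two.

If $w(P)=w$, we are done. Otherwise $V(W_P)$ and $V(W^P)$ have dimensions at least two, which
add up to $w+1$. By \eqref{eq:content}, \eqref{eq:standing}, and Theorem
\ref{thm:kneser}, their product is $V(W)$. Since $w+1\le a$, Proposition
\ref{prop:vosper} applies, and Lemma \ref{lem:progression} completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:class}}

\subsection{The leading term}
Let $W$ be as in Proposition \ref{prop:reduction}. By Lemma \ref{lem:contract} there is an
admissible linear set $W^Y$ of rank two and dimension $k+2$. It has a point of weight
one, by Proposition \ref{prop:weightone}. So Lemma \ref{lem:dv} gives $q^{k+1}\le\ell$,
that is, $k\le a-1$. Example \ref{ex:lower} shows that $h(n)\ge[n+a-1]-q[j]$. Hence
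$k=a-1$ and $0\le d\le[j]$. This proves the first assertion of Theorem \ref{thm:main}, and also part
(i), where $j=0$.

\subsection{The constant term}
From now on assume that $\ell<q^a+q$. Call a nonzero linear set over $K$ \emph{extremal} if it is
admissible and has corank $a-1$. If $W$ is extremal of rank at least two and $u\in W$ has
weight one, then $W^{Ku}$ is again extremal.

Let $W$ be extremal of rank two. Then $\eps(W)\ge q^a+1$ by Proposition \ref{prop:weightone} and Lemma
\ref{lem:dv}. Also $\eps(W)\le\ell+1\le q^a+q$, and $\eps(W)\equiv1\pmod q$ by
\eqref{eq:count}. Hence
\begin{equation}
\label{eq:ranktwo}
\eps(W)=q^a+1\quad\text{and}\quad\delta(W)=[a-1].
\end{equation}

\begin{lemma}
\label{lem:content}
If $W$ is extremal, then $\dim V(W)=a$. If moreover $r(W)\ge2$, then the vectors of weight one
span a subspace of codimension at most one in $W$.
\end{lemma}

\begin{proof}
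This is clear in rank one. In rank two it follows from \eqref{eq:ranktwo} and Proposition
\ref{prop:minimum}. Let $r(W)\ge3$ and argue by induction. For $u$ of weight one let $V_u$
be the span of $\det(u,W,\dots,W)$. This is the content of $W^{Ku}$, so it has dimension $a$.

Fix such a vector $u$. Let $u'\in W$ be any vector whose image in $W^{Ku}$ has weight one. Then $u'$ has
weight one in $W$, and $W^{Ku+Ku'}$ is extremal. So the span of
$\det(u,u',W,\dots,W)$ has dimension $a$. It lies in both $V_u$ and $V_{u'}$, whence
$V_{u'}=V_u$.

By induction, $u$ and these vectors $u'$ span a subspace $T$ of codimension at most one in
$W$. Every determinant with an argument in $T$ lies in $V_u$. As the determinant is
alternating, it follows that $V(W)=V_u$.
\end{proof}

\begin{lemma}
\label{lem:lines}
Let $W$ be extremal, and let $X$ be a flat of rank two with $\dim W_X=w+1$. Then
$\eps(W_X)=q^w+1$.
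\end{lemma}

\begin{proof}
By \eqref{eq:corank} we have $1\le w\le a$. The case $w=1$ is trivial, and the case $w=a$
is \eqref{eq:ranktwo}. Let $2\le w\le a-1$. Proposition \ref{prop:weightone} and Lemma
\ref{lem:dv} give $\eps(W_X)\ge q^w+1$.

The linear set $W^X$ has corank $a-w$. By Lemma \ref{lem:contract},
\[
\dim V(W_X)\ge w\quad\text{and}\quad\dim V(W^X)\ge a+1-w .
\]
By \eqref{eq:content} and Lemma \ref{lem:content}, the product of these two spaces has dimension at most
$a$. So its stabilizer is $F$, by \eqref{eq:standing}. Theorem \ref{thm:kneser} now
forces $\dim V(W_X)=w$. Proposition \ref{prop:converse} gives $\eps(W_X)\le q^w+1$.
\end{proof}

\begin{proposition}
\label{prop:size}
An extremal linear set of rank $n\ge1$ has exactly $1+q^a[n-1]$ points. Equivalently,
$\delta(W)=[a-1]$.
\end{proposition}

\begin{proof}
This is clear for $n=1$. Let $n\ge2$, and let $u\in W$ have weight one. The flats $X$ of rank two
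containing $u$ correspond to the points $P$ of $W^{Ku}$, and $\dim W_X=w(P)+1$. By Lemma
\ref{lem:lines},
\[
\eps(W)=1+\sum_Pq^{w(P)}=1+\bigl(q^{n+a-2}-1\bigr)+\eps(W^{Ku}).
\]
The formula for $\eps(W)$ follows by induction, and that for $\delta(W)$ by \eqref{eq:count}.
\end{proof}

Since $k=a-1$, the linear set in Proposition \ref{prop:reduction} is extremal. So
$h(n)=1+q^a[n-1]$ for all large $n$. This completes the proof of Theorem \ref{thm:main}.
\qed

\subsection{The extremal matroids}
It remains to prove Theorem \ref{thm:class}. Let $\mu_1+\dots+\mu_n=a-1$. All minors formed from the vectors
defining $M_\mu$ are polynomials in $t$ of degree less than $a$. So the matroid does not change if we replace $t$ by an
element $\lambda$ which is transcendental or of degree at least $a$ over $F$.

Taking $\lambda\in\BBK\setminus F$ shows that $M_\mu$ is $\BBK$-representable. Taking a generator of
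$\GF(q^a)$ shows that $M_\mu$ has no $U_{2,q^a+2}$-minor. Taking $\lambda$ of large prime degree
exhibits $M_\mu$ as the matroid of an extremal linear set over a field satisfying \eqref{eq:standing}. By Proposition
\ref{prop:size}, $M_\mu$ has $h(n)$ elements for large $n$.

Conversely, let $W$ be the extremal linear set given by Proposition \ref{prop:reduction}. By the
hypothesis on $\BBK$, the degree $[K:F]$ has no divisor $e$ with $2\le e\le a+1$. Every point has weight at most $a$, by \eqref{eq:corank}.

Suppose first that some point $P$ has weight $a$. In suitable coordinates,
$W=S\oplus F^{n-1}$ with $S=W_P$. The $K$-span of a subspace $T\subseteq W$ has dimension
$\dim T$ if $T\cap S=0$, and $1+\dim(T+S)/S$ otherwise. So $M(W)$ depends only on $q$, $a$,
and $n$, and it equals $M_\mu$ for $\mu=(a-1,0,\dots,0)$.

Otherwise $a\ge2$, and since $\delta(W)=[a-1]>0$ there is a point $P_0$ with
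$2\le w(P_0)\le a-1$. By Lemmas \ref{lem:contract} and \ref{lem:content} and Theorem
\ref{thm:kneser}, the spaces $V(W_{P_0})$ and $V(W^{P_0})$ have dimensions $w(P_0)$ and
$a+1-w(P_0)$, and their product is $V(W)$. Proposition \ref{prop:vosper} gives
$V(W)=c\,F[\lambda]_{\le a-1}$, with $\lambda$ of degree at least $a+2$.

Let $P$ be any point of $W$. By Lemma \ref{lem:contract} there is an extremal linear set $W^Y$ of rank two
in which the image of $P$ has the same weight as $P$. By \eqref{eq:content} and Lemma
\ref{lem:content}, its content is a multiple of $V(W)$. So \eqref{eq:ranktwo} and Lemma
\ref{lem:progression} give $\dim(W_P\cap\lambda^{-1}W_P)=w(P)-1$. Summing over all $P$, we get
\[
[\dim(W\cap\lambda^{-1}W)]=\delta(W)=[a-1].
\]
Hence $\dim(W+\lambda W)=\dim W+n$.

The space $W$ has no nonzero $\lambda$-stable subspace, because all weights are smaller than the
degree of $\lambda$. By Lemma \ref{lem:kronecker},
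$W=\bigoplus_{i=1}^nF[\lambda]_{\le\mu_i}v_i$ with $\sum_i\mu_i=a-1$. The $v_i$ form a $K$-basis,
since $W$ has rank $n$. After reordering them, $M(W)\cong M_\mu$. \qed

\end{document}
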